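\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\hE}{\widehat E}
\newcommand{\hF}{\widehat F}
\newcommand{\hH}{\widehat H}
\newcommand{\hK}{\widehat K}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\pt}{\mathrm{pt}}
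\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Unstable and stable operations in differential generalized cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the natural operations, additive or not and in any number of variables, between the
differential refinements of any two cohomology theories with finitely generated coefficient groups.
This extends and sharpens the characterization theorem of Grady and Sati for ordinary differential
cohomology. Every topological operation has a refinement, and we describe all of its refinements.
We also refine stable operations using only the axioms of differential cohomology. It follows that
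a theory with countable coefficients has, up to isomorphism, only one differential extension with
integration on the category of all manifolds, which removes the hypothesis of rational evenness
from a theorem of Bunke and Schick.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ and $F$ be cohomology theories. A natural transformation $E^n(-)\to F^m(-)$ is the same
thing as a class in $F^m(E_n)$, where $E_n$ is the $n$th space of the $\Omega$-spectrum of $E$.
The classification of operations is thereby reduced to a calculation on a single space.

\medskip
This paper carries out such a reduction for the differential refinements $\hE$ and $\hF$ of
Hopkins and Singer \cite{HS}, which generalize the differential characters $\hH$ of Cheeger and
Simons \cite{CS}. These functors are not homotopy invariant, so they have no classifying spaces.
They do have classifying stacks. However, a natural transformation acts only on isomorphism
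classes, and it is not formal that it comes from a map of stacks, or that it determines one.
We begin with the cases that have been studied.

\paragraph{Operations from $\hH$ to $\hH$.}
The closest earlier work is that of Grady and Sati \cite{GS}, who consider maps between the stacks
of higher $U(1)$-bundles with connection. Their characterization theorem lists three kinds of
operations: multiples of the identity, multiples of a cup power, and composites $j\phi I$. Here $I$
takes the underlying integral class, $\phi$ is an operation from $\Z$- to $\R/\Z$-coefficients, and
$j$ includes the flat classes. The identification of maps of stacks with natural transformations is
built into their definition. We follow their strategy of first finding the curvature of an
operation and then treating the flat part by cohesion.

\paragraph{Operations on $\hK$.}
Bunke refined the Adams operations \cite{Bu1} and the Chern classes \cite{Bu2} to differential
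K-theory. His uniqueness statement for the Adams operations prescribes their effect on curvature.
Recently Liu and Ma \cite{LM} proved, by a splitting principle, that $\hK^0$ of a closed manifold
is a $\lambda$-ring. These results concern particular operations and do not say which others exist.

\paragraph{Operations between two refinements of one theory.}
To compare two models of $\hE$ is to refine the identity of $E$. Simons and Sullivan \cite{SS} did
this for ordinary cohomology using the hexagon diagram, and Mata \cite{Ma} and Hu \cite{Hu1} treated
the corresponding question for K-theory. Bunke and Schick \cite{BS} proved that differential
extensions with integration are unique if the coefficients of $E$ are countable and
\emph{rationally even}, that is, torsion in odd degrees. They left open how far the last hypothesis
is needed.

\paragraph{Operations on forms.}
Navarro and Sancho \cite{NS}, extending \cite{KMS} and \cite{FH}, showed that natural operations on
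forms of positive degree are polynomials in the forms and their differentials. We need a variant
in which one argument is a map to a Lie group. The reason is that a differential class can be
evaluated at points, so the curvature of $\hth(\hx)$ need not be a function of the curvature of
$\hx$.

\medskip
Our main result is Theorem \ref{Thm main}. Suppose that each coefficient group of $E$ and $F$ is
finitely generated, as for $H\Z$, $K$, $KO$, $MU$, $M\mathrm{Spin}$, $tmf$ and the sphere. Put
$X=E_n$ and $W=F^*(\pt)\otimes\R$, and let $D$ be the Anderson dual of $F$. We prove the following.
\begin{itemize}
\item The group of all natural transformations of set-valued functors $\hE^n\to\hF^m$ is
$$
\Op(\hE^n,\hF^m)\;\cong\;\Hom(D_mX,\Z)\,\oplus\,\Hom(D_{m-1}X,\R/\Z)\,\oplus\, d\cA^{m-1}(W)\;.
$$
The first two summands generalize the power operations and the flat operations of \cite{GS}. The
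third is an explicit space of exact forms, which vanishes if $E^{n-1}(\pt)$ is finite.
\item Every class in $F^m(X)$ refines to such an operation. The refinement is unique exactly when
$H^{m-1}(X;W)=0$. No continuity, additivity or condition on curvature is imposed.
\item Every operation comes from a unique homotopy class of maps of stacks, even if it is
initially defined only on closed manifolds.
\end{itemize}
The second result, Theorem \ref{Thm stable}, refines maps of spectra to stable operations between
arbitrary axiomatic extensions. It shows that the isomorphism of Bunke and Schick, for extensions
defined on all manifolds, exists without rational evenness, and it determines exactly when that
isomorphism is unique.

\medskip
In Sec.~\ref{Sec top} we collect the topological input, and in Sec.~\ref{Sec stacks} we compare
natural transformations with maps out of an arbitrary stack (Proposition \ref{Prop compare}). The
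classification is proved in Sec.~\ref{Sec general}, where we also specialize it to ordinary
cohomology (Corollary \ref{Cor ordinary}). Sec.~\ref{Sec stable} treats stable operations. From
these we obtain the uniqueness of differential extensions in Sec.~\ref{Sec unique} and the algebra
of stable operations on $\hH$ in Sec.~\ref{Sec Steenrod}. We close in Sec.~\ref{Sec app} with
calculations in K-theory.

\section{Formulation of operations in differential generalized cohomology}

\subsection{Topological operations via Anderson duality}
\label{Sec top}

Manifolds are second countable and have no boundary. We let $\cM$ stand for either the category of
all manifolds and smooth maps or its full subcategory of closed manifolds, and we write $\Nat_\cM$
for natural transformations of set-valued functors on $\cM$. Spaces are CW complexes. A spectrum
has \emph{finite type} if each of its homotopy groups is finitely generated; it need not be bounded
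below.

For spectra $E$ and $F$ we always write $V^k=E^k(\pt)\otimes\R$ and $W^k=F^k(\pt)\otimes\R$.
Cohomology and forms with coefficients in $W$ carry the total degree, so that
$H^m(X;W)=\prod_qH^q(X;W^{m-q})$. The cofiber sequence $F\to F_\R\to F_{\R/\Z}$ gives the long
exact sequence
\begin{equation}\label{Bockstein}
\cdots\longrightarrow F^{k}(X)\xrightarrow{\ \ch\ }H^{k}(X;W)\xrightarrow{\ e\ }
F^{k}(X;\R/\Z)\xrightarrow{\ \beta\ }F^{k+1}(X)\longrightarrow\cdots\;.
\end{equation}

Let $F$ have finite type and let $D$ be its Anderson dual. Then $D$ has finite type and $F$ is the
Anderson dual of $D$ \cite{An}\cite{Yo}. That is, $F$ is the fiber of the map between the spectra
representing $\Hom(D_*(-),\R)$ and $\Hom(D_*(-),\R/\Z)$. Comparing homotopy groups identifies the
first of these with $F_\R$, and hence the second with $F_{\R/\Z}$. Thus for every space $X$
\begin{equation}\label{duality}
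H^k(X;W)\cong\Hom(D_kX,\R),\qquad F^k(X;\R/\Z)\cong\Hom(D_kX,\R/\Z),
\end{equation}
and $\im(\ch)=\ker(e)$ corresponds to $\Hom(D_kX,\Z)$. See \cite{Hu2} for a related description of
cohomology classes by their periods. The spectra $H\Z$ and $K$ are their own duals.

Homology commutes with directed unions. Hence, with $X_\alpha$ running over the finite
subcomplexes of $X$,
\begin{equation}\label{finite}
F^k(X;\R/\Z)\cong\varprojlim F^k(X_\alpha;\R/\Z),\qquad H^k(X;W)\cong\varprojlim H^k(X_\alpha;W)\;.
\end{equation}

\begin{lemma}\label{Lem flat}
If $F$ has finite type, then for every space $X$ pullback defines a bijection
$$
F^k(X;\R/\Z)\longrightarrow\Nat_\cM\big([-,X],\,F^k(-;\R/\Z)\big)\;.
$$
\end{lemma}
\begin{proof}
Every finite complex $C$ is homotopy equivalent to a compact manifold with boundary, which is a
retract of its double. So we may choose a closed manifold $N$ and maps
$C\xrightarrow{i}N\xrightarrow{r}C$ with $ri\simeq\mathrm{id}$. Injectivity now follows from
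\eqref{finite}.

Let $\eta$ be a natural transformation. By smooth approximation it is natural for continuous maps
of manifolds. For $f:C\to X$ put $\bar\eta(f)=i^*\eta(fr)$. If $g:C'\to C$ is a map of finite
complexes, and $i',r'$ are the choices for $C'$, then
$$
g^*\bar\eta(f)=i'^*(igr')^*\eta(fr)=i'^*\eta(fgr')=\bar\eta(fg)\;.
$$
By \eqref{finite} there is a class $\phi\in F^k(X;\R/\Z)$ with $f^*\phi=\bar\eta(f)$ for all such
$f$. Now let $M\in\cM$ and $f:M\to X$. For every map $g:C\to M$ from a finite complex,
$$
g^*\eta(f)=i^*(gr)^*\eta(f)=\bar\eta(fg)=g^*f^*\phi\;.
$$
Applying \eqref{finite} to $M$ gives $\eta(f)=f^*\phi$.
\end{proof}

\subsection{Stacks and natural transformations}
\label{Sec stacks}

A \emph{stack} is an $\infty$-sheaf of spaces on the site of all manifolds. For a stack $\bX$ we
write $h_\bX(M)=\pi_0\Map(M,\bX)$. The functor $\mathrm{disc}$, which sends a space to the constant
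stack, has a left adjoint $\Pi$. This preserves finite products and sends a manifold to its
homotopy type \cite{Sch}. Two elements of $h_\bX(M)$ are \emph{concordant} if they are the
restrictions of an element of $h_\bX(\R\times M)$ to $\{0\}\times M$ and $\{1\}\times M$. We use the
theorem of Berwick-Evans, Boavida de Brito and Pavlov \cite[Theorem 1.1]{BBP} that, for every stack
$\bX$ and every manifold $M$, the functor $\Pi$ induces a bijection
\begin{equation}\label{concordance}
h_\bX(M)/\text{concordance}\;\cong\;[M,\Pi\bX]\;.
\end{equation}

A $k$-form on $\bX$ is a map $\bX\to\Omega^k$. As $\Omega^k$ is a sheaf of sets, this is the same as
a natural transformation $h_\bX\to\Omega^k$ on all manifolds. The de Rham map sends
$\omega\in\Omega^m_{\rm cl}(\bX;W)$ to a class $[\omega]\in H^m(\Pi\bX;W)$.

The Hopkins--Singer theory is represented by the homotopy pullback
$$
\bF^m_\nabla=\mathrm{disc}(F_m)\times_{\mathrm{disc}((F_\R)_m)}\Omega^m_{\rm cl}(-;W)
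$$
(see \cite{HS}\cite{Bu3}\cite{BNV}). Put $\hF^m(\bX)=\pi_0\Map(\bX,\bF^m_\nabla)$ and $X=\Pi\bX$. The
two projections define the underlying class $I:\hF^m(\bX)\to F^m(X)$ and the curvature $R$. Since
$\bF^m_\nabla$ is also the fiber of $\Omega^m_{\rm cl}(-;W)\to\mathrm{disc}((F_{\R/\Z})_m)$, there is
an exact sequence
\begin{equation}\label{curvature}
0\longrightarrow F^{m-1}(X;\R/\Z)\xrightarrow{\ j\ }\hF^m(\bX)\xrightarrow{\ R\ }
\Omega^m_{\rm cl}(\bX;W)\xrightarrow{\ e[-]\ }F^m(X;\R/\Z)\;.
\end{equation}
On a manifold we also have the exact sequence
\begin{equation}\label{axiom}
F^{m-1}(M)\xrightarrow{\ \ch\ }\Omega^{m-1}(M;W)/\im(d)\xrightarrow{\ a\ }\hF^m(M)
\xrightarrow{\ I\ }F^m(M)\longrightarrow0\;.
\end{equation}
We fix the signs of $j$ and $\beta$ so that the standard relations read
\begin{equation}\label{relations}
\ch\circ I=[R(-)],\qquad Ra=d,\qquad Ij=\beta,\qquad a(\alpha)=je[\alpha]\ \text{ if }d\alpha=0\;.
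\end{equation}

\begin{lemma}\label{Lem closed}
For every stack $\bX$, the restriction $\Omega^k(\bX)\to\Nat_\cM(h_\bX,\Omega^k)$ is a bijection.
The same holds for closed forms.
\end{lemma}
\begin{proof}
Only the case of closed manifolds needs proof. For a point $p$ of any manifold $M$, projecting a
sphere onto a small coordinate ball gives a map $r:S\to M$ which has a smooth section $i$ over a
neighborhood $U$ of $p$. An extension of $\tau\in\Nat_\cM(h_\bX,\Omega^k)$ must send
$x\in h_\bX(M)$ to a form which equals $i^*\tau(r^*x)$ on $U$. This proves injectivity.

Let $f:M'\to M$ send $p'$ to $p$, and choose $r':S'\to M'$ and $i'$ at $p'$ with $fr'(S')\subset U$.
Naturality for $ifr':S'\to S$ gives
$$
i'^*\tau(r'^*f^*x)=f^*i^*\tau(r^*x)\qquad\text{near }p'\;.
$$
For $f=\mathrm{id}$, comparison with a third, smaller choice shows that any two of the local
formulas agree. For general $f$ the identity shows that the resulting extension is natural. The
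local formula preserves closedness.
\end{proof}

\begin{proposition}\label{Prop compare}
Let $F$ have finite type. For every stack $\bX$, pullback defines an isomorphism
$$
\hF^m(\bX)\longrightarrow\Nat_\cM(h_\bX,\hF^m)\;.
$$
\end{proposition}
\begin{proof}
Suppose that $u\in\hF^m(\bX)$ pulls back to zero on every $M\in\cM$. Then $Ru=0$ by Lemma
\ref{Lem closed}, so $u=j\phi$. By \eqref{concordance} and the injectivity of $j$, the class $\phi$
pulls back to zero along every map $M\to X$. Lemma \ref{Lem flat} gives $\phi=0$.

Conversely, let $\hth$ be a natural transformation. By Lemma \ref{Lem closed}, $R\circ\hth$ is a
form $\omega\in\Omega^m_{\rm cl}(\bX;W)$. Every map $M\to X$ with $M\in\cM$ comes from some
$x\in h_\bX(M)$, and it pulls $e[\omega]$ back to $e[R\hth(x)]=0$. Hence $e[\omega]=0$ by Lemma
\ref{Lem flat}, and $\omega$ is the curvature of an element of $\hF^m(\bX)$. After subtracting this
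element we may assume that $\hth=j\eta$ for a natural transformation
$\eta:h_\bX\to F^{m-1}(-;\R/\Z)$.

A concordance on $\R\times M$ can be pulled back to $S^1\times M\in\cM$ along a function $S^1\to\R$
that takes the values $0$ and $1$. The target of $\eta$ is homotopy invariant, so $\eta$ agrees on
concordant elements. By \eqref{concordance} it factors through $[-,X]$. By Lemma \ref{Lem flat} it
is pullback of a class $\phi\in F^{m-1}(X;\R/\Z)$, and then $\hth$ is induced by $j\phi$.
\end{proof}

For $\alpha\in\Omega^{m-1}(\bX;W)$ we may now define $a(\alpha)\in\hF^m(\bX)$ as the class inducing
$x\mapsto a(x^*\alpha)$. The relations \eqref{relations} then hold on $\bX$. Moreover
\begin{equation}\label{Ia}
Ia(\alpha)=0\quad\text{in }F^m(X)\;.
\end{equation}
Indeed, $a(t\alpha)\in\hF^m(\R\times\bX)$ restricts to $0$ and $a(\alpha)$ at $t=0$ and $t=1$, and
the two inclusions of $\bX$ become homotopic after applying $\Pi$.

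\subsection{General differential operations}
\label{Sec general}

In this section $E$ and $F$ have finite type, $n$ and $m$ are arbitrary integers, and $X=E_n$.

\begin{definition}
An \emph{operation} $\hth:\hE^n\to\hF^m$ is a natural transformation of set-valued functors on
$\cM$. Operations form an abelian group $\Op(\hE^n,\hF^m)$ under addition of values.
\end{definition}

This includes operations in several variables, since a finite product of functors of the form
$\hE^n$ is again of that form, for a product of shifted spectra.

For $q\geq0$ put $V_q=V^{n-q}=\pi_q(X)\otimes\R$. The curvature of $\hx\in\hE^n(M)$ has components
$R_q\hx\in\Omega^q_{\rm cl}(M)\otimes V_q$. There is one more local invariant. By \eqref{axiom},
$$
G:=\hE^n(\pt)
$$
is an extension of $\pi_0X$ by the torus $V_1/\ch(\pi_1X)$. We regard $G$ as a Lie group with this
torus as its identity component, and we define $g_{\hx}:M\to G$ by $g_{\hx}(p)=\hx|_p$.

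\begin{proposition}\label{Prop local}
The map $g_{\hx}$ is smooth and pulls the Maurer--Cartan form of $G$ back to $R_1\hx$. Moreover,
$\hx\mapsto(\hx|_0,(R_q\hx)_{q\geq1})$ is an isomorphism
$$
\hE^n(\R^k)\cong G\times Z,\qquad Z:=\bigoplus_{q=1}^k\Omega^q_{\rm cl}(\R^k)\otimes V_q\;.
$$
\end{proposition}
\begin{proof}
We may take $M=\R^k$ throughout. By \eqref{axiom}, $\hx=c+a(\sum_{q\geq1}\alpha_q)$, where $c$ is the
constant class $\hx|_0$ and $\alpha_q\in\Omega^{q-1}(\R^k)\otimes V_q$. Since $a(\alpha_1(0))=0$, we
may assume that $\alpha_1(0)=0$. Then $g_{\hx}(p)=c+a(\alpha_1(p))$ and $R_q\hx=d\alpha_q$, which
gives the first claim. The second follows from the Poincar\'e lemma, because $a$ vanishes on exact
forms.
\end{proof}

Let $\Lambda(-)$ denote the free graded-commutative algebra, and place the dual space $V_q^\vee$ in
degree $q$. Define
\begin{equation}\label{algebra}
\cA=\Omega^*(G)\otimes\Lambda(V_2^\vee\oplus V_3^\vee\oplus\cdots),\qquad
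\cA^m(W)=\prod_{k\geq0}\cA^k\otimes W^{m-k}\;.
\end{equation}
The differential is the exterior derivative on $\Omega^*(G)$ and is zero on the other generators.
An element $\alpha=\gamma\otimes\xi_1\cdots\xi_r$ of $\cA$ assigns to $\hx\in\hE^n(M)$ the form
\begin{equation}\label{evaluation}
\alpha(\hx)=g_{\hx}^*\gamma\wedge\xi_1(R\hx)\wedge\cdots\wedge\xi_r(R\hx)\;.
\end{equation}
We now have two evident families of operations.

\begin{example}[Flat operations]
A class $\phi\in F^{m-1}(X;\R/\Z)$ defines the operation $j\phi I:\hx\mapsto j(\phi(I\hx))$. Its
curvature is zero.
\end{example}

\begin{example}[Operations from forms]
An element $\alpha\in\cA^{m-1}(W)$ defines the operation $a(\alpha):\hx\mapsto a(\alpha(\hx))$. Its
curvature is $d\alpha$.
\end{example}

\begin{theorem}[Classification theorem]\label{Thm main}
Let $E$ and $F$ be spectra of finite type, let $X=E_n$, and let $D$ be the Anderson dual of $F$.
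\begin{enumerate}
\item For either choice of $\cM$, we have $\Op(\hE^n,\hF^m)\cong\pi_0\Map(\bE^n_\nabla,\bF^m_\nabla)$.
Every operation $\hth$ has a canonical underlying class $\theta=I(\hth)\in F^m(X)$, which satisfies
$I(\hth(\hx))=\theta(I\hx)$. The assignment $\hth\mapsto\theta$ preserves composition.
\item The complex $\cA(W)$ computes $H^*(X;W)$, and the sequence
$$
F^{m-1}(X)\xrightarrow{\ \ch\ }\cA^{m-1}(W)/\im(d)\xrightarrow{\ a\ }\Op(\hE^n,\hF^m)
\xrightarrow{\ I\ }F^m(X)\longrightarrow0
$$
is exact. In particular, every topological operation has a differential refinement.
\item There is a noncanonical isomorphism
$$
\Op(\hE^n,\hF^m)\cong\Hom(D_mX,\Z)\oplus\Hom(D_{m-1}X,\R/\Z)\oplus d\cA^{m-1}(W)\;.
$$
The second summand consists of the operations $j\phi I$, which are exactly the operations with
zero curvature. The third summand vanishes if $E^{n-1}(\pt)$ is finite.
\item The map $I:\Op(\hE^n,\hF^m)\to F^m(X)$ is bijective if and only if $H^{m-1}(X;W)=0$.
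\end{enumerate}
\end{theorem}

In view of Proposition \ref{Prop compare} and \eqref{curvature}, we need to know the homotopy type
of the stack $\bE^n_\nabla$, its differential forms, and the de Rham map between the two. The first
is known (compare \cite{BNV}), and we include the short argument.

\begin{lemma}\label{Lem shape}
The projection $\bE^n_\nabla\to\mathrm{disc}(X)$ induces an equivalence $\Pi\bE^n_\nabla\simeq X$.
\end{lemma}
\begin{proof}
The classes $\hx$ and $\hx+a(\alpha)$ are concordant through $\hx+a(t\alpha)$. So by
\eqref{concordance} and \eqref{axiom} the map $[M,\Pi\bE^n_\nabla]\to[M,X]$ is bijective for every
manifold $M$. The map in question is one of infinite loop spaces, and $[S^k,Y]=\pi_0Y\oplus\pi_kY$
for such a space $Y$. Taking for $M$ a point and the spheres proves the claim.
\end{proof}

The proof of the next lemma adapts the method of rescaling and equivariance used in \cite{KMS} and
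\cite{NS}.

\begin{lemma}\label{Lem forms}
Formula \eqref{evaluation} is an isomorphism of differential graded algebras
$\cA\cong\Omega^*(\bE^n_\nabla)$.
\end{lemma}
\begin{proof}
The map clearly preserves products and differentials. Using invariant forms on $G$, write
$\cA=C^\infty(G)\otimes\Lambda$ with $\Lambda=\Lambda(V_1^\vee\oplus V_2^\vee\oplus\cdots)$. By
Proposition \ref{Prop local}, $\xi\in V_1^\vee$ is evaluated as $\xi(R_1\hx)$. Fix bases of the
spaces $V_q$.

Let $\tau$ be a $k$-form on $\bE^n_\nabla$. For $(c,\eta)\in G\times Z$ corresponding to
$\hx\in\hE^n(\R^k)$, put
$$
P(c,\eta)=\tau(\hx)_0(\partial_1,\dots,\partial_k)\;.
$$
The function $P$ determines $\tau$, since any $k$ tangent vectors at a point of a manifold are the
images of $\partial_1,\dots,\partial_k$ at $0$ under a map from $\R^k$. Naturality gives
\begin{equation}\label{equivariance}
P(c,A^*\eta)=\det(A)\,P(c,\eta)\qquad\text{for every linear }A:\R^k\to\R^k\;.
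\end{equation}

\smallskip\noindent\emph{Step 1: $P$ is smooth along smooth families $(c_u,\eta_u)$, $u\in\R^N$.}
Write $c_u=c_0+a(v_u)$ with $v:\R^N\to V_1$ smooth. Let $\alpha_u$ be the primitive of $\eta_u$ given
by radial integration. Then $v_u+\alpha_u$ defines a smooth form $\alpha$ on $\R^N\times\R^k$, and
$c_0+a(\alpha)$ restricts on $\{u\}\times\R^k$ to the class $(c_u,\eta_u)$. Thus $P(c_u,\eta_u)$ is
the value at $(u,0)$ of a coefficient of the smooth form $\tau(c_0+a(\alpha))$.

\smallskip\noindent\emph{Step 2: $P(c,-)$ is a polynomial in a finite jet.}
Give weight $q+s$ to a $q$-form whose coefficients are homogeneous polynomials of degree $s$. Write
$\eta=\eta'+\rho$, where $\eta'$ is the part of the Taylor series of weight at most $k$. Both terms
are closed, because $d$ preserves weight. Let $\mu_t$ be multiplication by $t$ on $\R^k$. By
Taylor's formula, $\mu_t^*\rho=t^{k+1}\rho_t$ for a smooth family of closed forms $\rho_t$,
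$t\in\R$. The function $\Phi(t,z)=P(c,\mu_t^*\eta'+z\rho_t)$ is smooth by Step 1, so
$$
t^kP(c,\eta)=\Phi(t,t^{k+1})=\Phi(t,0)+O(t^{k+1})=t^kP(c,\eta')+O(t^{k+1})\;.
$$
Hence $P(c,\eta)=P(c,\eta')$. On the finite-dimensional space $Z'$ of all $\eta'$, the function
$P(c,-)$ is smooth. All weights are positive, so differentiating $P(c,\mu_t^*\eta')=t^kP(c,\eta')$
$k$ times at $t=0$ shows that $P(c,-)$ is a polynomial on $Z'$ of total weight $k$.

\smallskip\noindent\emph{Step 3: only wedge products of values at $0$ occur.}
Let $L=(\R^k)^\vee$. The space $Z'$ is a direct sum of copies of the spaces $Z^{q,s}$ of closed
$q$-forms with homogeneous coefficients of degree $s$. The exterior derivative gives equivariant
surjections
$$
L^{\otimes(q+s)}\longrightarrow\mathrm{Sym}^{s+1}L\otimes{\textstyle\bigwedge}^{q-1}L
\xrightarrow{\ d\ }Z^{q,s}\;.
$$
Decompose $P(c,-)$ into parts that are homogeneous in each summand of $Z'$. Each part satisfies
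\eqref{equivariance}. Its polarization is a linear functional on a product
$\bigotimes_iZ^{q_i,s_i}$ with $\sum_i(q_i+s_i)=k$, and pulls back to a functional $\ell$ on
$L^{\otimes k}$ with
$$
\ell(A^*dx_1\otimes\cdots\otimes A^*dx_k)=\det(A)\,\ell(dx_1\otimes\cdots\otimes dx_k)\;.
$$
As $A$ is arbitrary, $\ell$ is a multiple of the determinant. If some $s_i>0$, then $\ell$ is also
symmetric in two arguments and therefore vanishes. If all $s_i=0$, the polarization is a multiple
of the wedge product. Thus
$$
P(c,\eta)=\sum_\nu p_\nu(c)\,\nu(\eta)_0(\partial_1,\dots,\partial_k)\;,
$$
where $\nu$ runs over the finitely many basis monomials of degree $k$ in $\Lambda$.

\smallskip\noindent\emph{Step 4: the $p_\nu$ are unique and smooth.}
Each $\nu$ defines a nonzero function of $\eta$. To see this, give each factor of $\nu$ its own
block of coordinates, and substitute for each generator the sum of the volume forms of its blocks.
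Only even generators are repeated, so the result is a nonzero multiple of the volume form of
$\R^k$. Distinct monomials have distinct multidegrees, so these functions are linearly independent.
Hence each $p_\nu$ is unique, and is a linear combination of finitely many functions $P(-,\eta)$.
These are smooth by Step 1. Therefore $\tau$ is the image of exactly one element
$\sum_\nu p_\nu\otimes\nu$ of $\cA^k$.
\end{proof}

\begin{lemma}\label{Lem deRham}
The de Rham map induces an isomorphism $H^m(\cA(W))\cong H^m(X;W)$. Moreover, $\cA^m(W)=0$ if and
only if $H^m(X;W)=0$.
\end{lemma}
\begin{proof}
The de Rham map vanishes on exact forms by \eqref{relations} and \eqref{Ia}. The components of $G$
are tori with Lie algebra $V_1$, indexed by $\pi_0X$. Hence $H^k(\cA)=\prod_{\pi_0X}\Lambda^k$, with
$\Lambda$ as in the previous proof. Each component of $X$ is equivalent to a connected infinite
loop space with finitely generated homotopy groups. It is rationally a product of
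Eilenberg--MacLane spaces, and its real cohomology is freely generated by the components of
positive degree of $\ch(\iota)$, where $\iota\in E^n(X)$ is the universal class. So
$H^k(X;\R)=\prod_{\pi_0X}\Lambda^k$ as well.

Let $p$ be a $W$-valued family of polynomials indexed by $\pi_0X$. Since $[R\hx]=\ch(I\hx)$, the
classes $[p(R)]$ and $p(\ch\iota)$ have the same pullback to every manifold. They therefore agree
on finite subcomplexes, and are equal by \eqref{finite}. So the de Rham map is the identity under
our identifications. Finally, each of the two vanishing conditions says that
$\Lambda^k\otimes W^{m-k}=0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
(1) Apply Proposition \ref{Prop compare} to $\bX=\bE^n_\nabla$. By Lemma \ref{Lem shape}, $I(\hth)$
is the map $E_n\to F_m$ obtained by applying $\Pi$ to the map of stacks. The remaining claims follow
from the functoriality of $\Pi$.

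\smallskip
(2) The first claim is Lemma \ref{Lem deRham}. By (1) and Lemma \ref{Lem forms}, the sequence
\eqref{curvature} becomes
\begin{equation}\label{universal}
0\longrightarrow F^{m-1}(X;\R/\Z)\xrightarrow{\ \phi\mapsto j\phi I\ }\Op(\hE^n,\hF^m)
\xrightarrow{\ R\ }\cA^m_{\rm cl}(W)\xrightarrow{\ e[-]\ }F^m(X;\R/\Z)\;.
\end{equation}
Given $\theta\in F^m(X)$, choose $\omega\in\cA^m_{\rm cl}(W)$ with $[\omega]=\ch\theta$. Then
$e[\omega]=0$, so $\omega=R(\hth')$ for some operation $\hth'$. As $\ch(\theta-I(\hth'))=0$, we have
$\theta-I(\hth')=\beta\phi$ for some $\phi$. The operation $\hth'+j\phi I$ refines $\theta$.

We have $Ia=0$ by \eqref{Ia}. Conversely, let $I(\hth)=0$. Then $[R(\hth)]=0$, so $R(\hth)=d\alpha$
with $\alpha\in\cA^{m-1}(W)$. Hence $\hth-a(\alpha)=j\phi I$, where $\beta\phi=0$. By
\eqref{Bockstein} and Lemma \ref{Lem deRham}, $\phi=e[\alpha']$ for a closed $\alpha'$, and
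$\hth=a(\alpha+\alpha')$. Finally, by \eqref{relations}, $a(\alpha)=0$ if and only if $d\alpha=0$ and
$e[\alpha]=0$. This says that $\alpha$ represents a class in the image of $\ch$.

\smallskip
(3) By \eqref{duality} and \eqref{universal}, the kernel of $R$ is $\Hom(D_{m-1}X,\R/\Z)$, and its
image is
$$
\mathcal R=\{\omega\in\cA^m_{\rm cl}(W):[\omega]\in\Hom(D_mX,\Z)\}\;.
$$
The group $\mathcal R$ is torsion-free and $\R/\Z$ is injective, so
$$
\Ext\big(\mathcal R,\Hom(D_{m-1}X,\R/\Z)\big)\cong\Hom\big(\Tor(\mathcal R,D_{m-1}X),\R/\Z\big)=0\;.
$$
Thus the kernel splits off. By Lemma \ref{Lem deRham}, $\mathcal R$ is an extension of
$\Hom(D_mX,\Z)$ by the divisible group $d\cA^{m-1}(W)$, and this extension splits too. If
$E^{n-1}(\pt)$ is finite, then $G$ is discrete and the differential of $\cA$ is zero.

\smallskip
(4) If $H^{m-1}(X;W)=0$, then $\cA^{m-1}(W)=0$ by Lemma \ref{Lem deRham}, and $I$ is bijective by
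(2). In general the kernel of $I$ contains $\Hom(D_{m-1}X,\R)/\Hom(D_{m-1}X,\Z)$. This is nonzero
if $H^{m-1}(X;W)\neq0$, since a nonzero real-valued homomorphism has a real multiple that is not
integer-valued.
\end{proof}

For ordinary differential cohomology we obtain a normal form.

\begin{corollary}\label{Cor ordinary}
Let $n_1,\dots,n_r\geq2$. Every operation $\hH^{n_1}\times\cdots\times\hH^{n_r}\to\hH^m$ can be
written uniquely as
$$
\hth(\hx_1,\dots,\hx_r)=p(\hx_1,\dots,\hx_r)+j\phi(I\hx_1,\dots,I\hx_r)\;.
$$
Here $\phi\in H^{m-1}(\prod_iK(\Z,n_i);\R/\Z)$, and $p$ is an integral linear combination of the cup
products $\hx_1^{k_1}\cdots\hx_r^{k_r}$ of degree $m$ in which $k_i\leq1$ whenever $n_i$ is odd.
\end{corollary}
\begin{proof}
Here $G=0$, so the curvature of $\hth$ is a unique real combination $p$ of the stated monomials in
the $R\hx_i$. The corresponding class $p(\iota_1,\dots,\iota_r)$ is integral. Map $S^{n_i}$ to
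$K(\Z,n_i)$ by a generator of $H^{n_i}$ if $n_i$ is odd, and do the same with $\mathbb{CP}^\infty$ if
$n_i$ is even. On the product of these spaces the monomials become distinct members of a basis of
integral cohomology. So the coefficients of $p$ are integers. The operation $\hth-p$ has zero
curvature, and \eqref{universal} gives a unique $\phi$.
\end{proof}

\begin{remark}[Comparison with \cite{GS}]
The case $r=1$ is the characterization theorem of Grady and Sati, with two amendments.

\smallskip\noindent{\bf (i)} Their alternatives have to be replaced by a direct sum. Let $\rho_2$ be
reduction mod $2$ and let $\Gamma_2$ be induced by $\Z/2\subset\R/\Z$. The flat operation
$j\Gamma_2Sq^6Sq^3\rho_2I:\hH^{10}\to\hH^{20}$ is nonzero, because its underlying class reduces to
$Sq^7Sq^3\iota\neq0$ in $H^{20}(K(\Z,10);\Z/2)$ \cite{Se}. Its sum with $\hx\mapsto\hx^2$ is neither
flat nor a multiple of a power.

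\smallskip\noindent{\bf (ii)} The degree of the source must be at least $2$. Since
$\hH^1(M)=C^\infty(M,\R/\Z)$, the Yoneda lemma gives $\Op(\hH^1,\hH^1)=C^\infty(S^1,S^1)$. This
agrees with the group $\Z\oplus\R/\Z\oplus dC^\infty(S^1)$ of Theorem \ref{Thm main}, and shows that
the third summand does occur.
\end{remark}

\section{Stable differential operations}
\label{Sec stable}

We now turn to operations that commute with integration over the circle. For these we need neither
a stack model nor finite type. Following \cite{BS}, a \emph{differential extension with
integration} of $E$ is a contravariant functor $\hE^*$ from all manifolds to graded abelian groups,
with the following natural homomorphisms.
\begin{itemize}
\item Maps $R$, $I$ and $a$, such that $\ch\circ I=[R(-)]$, $Ra=d$, and \eqref{axiom} is exact.
\item Maps $\int:\hE^{n+1}(S^1\times M)\to\hE^n(M)$, which vanish on classes pulled back from $M$,
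change sign under reflection of $S^1$, and commute with $R$, $I$ and $a$.
\end{itemize}
On $E^*$, integration is induced by the suspension isomorphism. Forms with coefficients in $V$ are
locally finite sums $\sum\omega_i\otimes v_i$. Both $d$ and $\int$ act on the $\omega_i$, with the
orientation convention for which they commute.

\begin{definition}
A \emph{stable operation} $\hth:\hE\to\hF$ is a family of natural homomorphisms $\hE^n\to\hF^n$
that commute with $\int$. It \emph{refines} a map of spectra $\theta:E\to F$ if
$$
I\hth=\theta I,\qquad R\hth=\theta_\R R,\qquad \hth a=a\theta_\R\;,
$$
where $\theta_\R:V\to W$ is the induced map on coefficients.
\end{definition}

Operations of nonzero degree are obtained by reindexing $F$. For the Hopkins--Singer models,
refinements come from the functoriality of the construction \cite{Bu3}. The next theorem assumes
only the axioms. The use of manifolds approximating the spaces $E_n$ is taken from \cite{BS}, and
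the view of such comparisons as extension problems appears in \cite{Ma}. We avoid a parity
assumption by making the universal choices for all $n$ at once. The obstruction to doing so lies
in a quotient of $\varprojlim^1$ of a tower of real cohomology groups, and this group vanishes.

\begin{theorem}[Stable refinement]\label{Thm stable}
Let $\hE$ and $\hF$ be differential extensions with integration of spectra $E$ and $F$, and assume
that the homotopy groups of $E$ are countable. Then every map $\theta:E\to F$ has a stable
refinement. It is unique if and only if there is no $k$ for which $V^k$ and $W^{k-1}$ are both
nonzero.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to a splitting problem.} Define
\begin{align*}
T^n(M)&=H^{n-1}(M;W)/\ch F^{n-1}(M)\;,\\
B^n(M)&=\{(\hx,\hy)\in\hE^n(M)\times\hF^n(M): I\hy=\theta I\hx,\ R\hy=\theta_\R R\hx\}\;.
\end{align*}
The projection $B^n\to\hE^n$ is onto. Indeed, given $\hx$, choose $\hy$ with $I\hy=\theta I\hx$. Then
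$R\hy-\theta_\R R\hx=d\alpha$ for some $\alpha$, and $(\hx,\hy-a(\alpha))\in B^n$. By \eqref{axiom},
$a$ identifies the kernel of the projection with $T^n$.

Let $N^n\subset B^n$ consist of the pairs $(a(\alpha),a(\theta_\R\alpha))$. If $a(\alpha)=0$, then
$\alpha$ represents a class $\ch x$, so $\theta_\R\alpha$ represents $\ch\theta x$ and
$a(\theta_\R\alpha)=0$. Hence $N^n$ projects isomorphically onto $\ker(I)\subset\hE^n$. For
$Q^n=B^n/N^n$ we obtain a natural exact sequence, compatible with integration,
\begin{equation}\label{extension}
0\longrightarrow T^n\longrightarrow Q^n\longrightarrow E^n\longrightarrow0\;.
\end{equation}
A stable refinement $\hth$ defines natural additive sections $s:E^n\to Q^n$ commuting with $\int$,
by $s(I\hx)=[\hx,\hth\hx]$. Conversely, given such sections, there is a unique $\hy$ with
$[\hx,\hy]=s(I\hx)$, and $\hx\mapsto\hy$ is a stable refinement. So it suffices to study these
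sections.

\smallskip\noindent\emph{Step 2: passage to complexes.}
The functors $T^n$ and $E^n$ are homotopy invariant, hence so is $Q^n$ by the five lemma. Every
countable finite-dimensional CW complex is homotopy equivalent to a locally finite polyhedron of
finite dimension \cite[Theorem 13]{Wh}, and so to an open subset of a Euclidean space. The homotopy
category of manifolds is therefore equivalent to that of such complexes. We regard
\eqref{extension} and $\int$ as defined on the latter. In the rest of the proof $Y$ and $Y'$ denote
pointed complexes of this kind.

A tilde denotes the kernel of restriction to the base point. The reduced version of
\eqref{extension} is exact, because the base point is a retract. With $\kappa:S^1\times Y\to\Sigma Y$
the quotient map, put
$$
\delta={\textstyle\int}\circ\,\kappa^*:\widetilde Q^{n+1}(\Sigma Y)\longrightarrow\widetilde Q^n(Y)\;.
$$
The same formula on $\widetilde E$ gives the inverse of the suspension isomorphism. The five lemma
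shows that $\widetilde Q^n(M_+)\cong Q^n(M)$ and
$\widetilde Q^n(Y\vee Y')\cong\widetilde Q^n(Y)\oplus\widetilde Q^n(Y')$. It follows from the second
isomorphism that, for $p\in\widetilde Q^n(Y')$, the map $f\mapsto f^*p$ is a homomorphism on the
group $[\Sigma Y,Y']_*$.

\smallskip\noindent\emph{Step 3: compatible universal lifts.}
Choose countable CW models for the spaces $E_n$, with cellular structure maps. For $n\geq1$ let
$Y_n$ be the $2n$-skeleton of $E_n$, with universal class $\iota_n\in\widetilde E^n(Y_n)$. The
structure maps restrict to $\epsilon_n:\Sigma Y_n\to Y_{n+1}$. Put $b_n=\delta\epsilon_n^*$, so that
$b_n\iota_{n+1}=\iota_n$. We claim that there are lifts
\begin{equation}\label{lifts}
p_n\in\widetilde Q^n(Y_n)\ \text{ of }\iota_n\quad\text{with}\quad b_np_{n+1}=p_n\;.
\end{equation}

Start with arbitrary lifts $p_n'$. The error $p'_n-b_np'_{n+1}$ lies in $\widetilde T^n(Y_n)$, so it
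is represented by an element $h_n$ of $J_n:=\widetilde H^{n-1}(Y_n;W)$. Let $C_n$ be the graded
vector space which has $\widetilde H_q(Y_n;\R)$ in degree $n-1-q$. Then $J_n$ is the space of
degree-preserving linear maps $C_n\to W$. The map $b_n:J_{n+1}\to J_n$ is dual to a linear map
$\sigma_n:C_n\to C_{n+1}$, namely suspension followed by $\epsilon_{n*}$, up to a sign in each degree.
The endomorphism $1-\sigma$ of $\bigoplus_nC_n$ is injective, as one sees from the first nonzero
component of an element. It is therefore split injective, and its dual $1-b$ on $\prod_nJ_n$ is
surjective. Choose $t_n\in J_n$ with $t_n-b_nt_{n+1}=h_n$. Subtracting the image of $t_n$ from $p_n'$
gives \eqref{lifts}.

\smallskip\noindent\emph{Step 4: the sections.}
Let $x\in\widetilde E^k(Y)$, and take $n>\max(0,k,\dim Y-k)$. Then $\Sigma^{n-k}Y$ has dimension
less than $2n$. By cellular approximation there is a unique pointed homotopy class
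$f:\Sigma^{n-k}Y\to Y_n$ with $\delta^{n-k}f^*\iota_n=x$. Define
\begin{equation}\label{section}
s(x)=\delta^{n-k}f^*p_n\in\widetilde Q^k(Y)\;.
\end{equation}
Replacing $n$ by $n+1$ replaces $f$ by $\epsilon_n\circ\Sigma f$, which leaves $s(x)$ unchanged by
\eqref{lifts}. Thus $s$ is a natural section, and it is additive by Step 2. It commutes with
$\delta$, because a class $z\in\widetilde E^{k+1}(\Sigma Y)$ and the class $\delta z$ correspond to
the same map $f$.

Taking $Y=M_+$ gives natural additive sections $E^k(M)\to Q^k(M)$. Every class in
$E^{k+1}(S^1\times M)$ is the sum of a class pulled back from $M$ and a class $\kappa^*z$ with
$z\in\widetilde E^{k+1}(\Sigma M_+)$. On the first, both $\int s$ and $s\int$ vanish. On the second
they agree, by naturality for the pointed map $(S^1\times M)_+\to\Sigma M_+$ and the identity
$\delta s=s\delta$. This proves existence.

\smallskip\noindent\emph{Step 5: uniqueness.}
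Any family of sections as in Step 1 gives a solution $p_n=s(\iota_n)$ of \eqref{lifts}, and is
recovered from it by \eqref{section}. Conversely, the sections \eqref{section} satisfy
$s(\iota_n)=p_n$. Hence
\begin{equation}\label{torsor}
\text{the stable refinements of $\theta$ form a torsor under }\varprojlim_n\widetilde T^n(Y_n)\;.
\end{equation}

Suppose that $V^k$ and $W^{k-1}$ are never both nonzero. The space $\Sigma^2Y_n$ is a simply
connected suspension, hence rationally a wedge of spheres \cite[Theorem 24.5]{FHT}. So its reduced
real homology is spanned by spherical classes of dimensions $q\leq2n+2$. In this range
$\pi_q(Y_{n+2})\otimes\R=V^{n+2-q}$, while the degree $q$ component of an element of $J_{n+2}$ takes
values in $W^{n+1-q}$. One of these two spaces is zero. So every element of $J_{n+2}$ pulls back to
zero on $\Sigma^2Y_n$. Thus $b_nb_{n+1}=0$, and the limit in \eqref{torsor} vanishes.

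Suppose instead that $V^k$ and $W^{k-1}$ are nonzero. The subgroup $\ch F^{k-1}(\pt)$ of $W^{k-1}$
is proper, since it lies in $F^{k-1}(\pt)\otimes\Q$. Choose a linear map $u:V^k\to W^{k-1}$ and a
class $x\in E^k(\pt)$ with $u(\ch x)$ outside this subgroup, and extend $u$ by zero in the other
degrees. The homomorphism $a\circ u\circ R$ commutes with $\int$, is annihilated by $I$ and $R$, and
vanishes on the image of $a$. It is nonzero on any lift of $x$ to $\hE^k(\pt)$. Adding it to a
refinement gives a different refinement.
\end{proof}

\subsection{Relationship with the uniqueness of differential extensions}
\label{Sec unique}

Bunke and Schick \cite[Theorem 3.10]{BS} prove that two extensions with integration of a
rationally even theory with countable coefficients are uniquely isomorphic. The general statement
is the following.

\begin{corollary}\label{Cor unique}
Let $E$ be any spectrum with countable homotopy groups. Any two differential extensions of $E$ with
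integration are isomorphic, compatibly with $R$, $I$, $a$ and $\int$. The isomorphism is unique if
and only if no two consecutive groups $\pi_k(E)\otimes\Q$ are both nonzero.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Thm stable} to the identity of $E$. Every stable refinement of the identity is
an isomorphism, by \eqref{axiom} and the five lemma.
\end{proof}

\begin{remark}
The proof is unchanged if manifolds are allowed to have boundary. Bunke and Schick also have a
version of their theorem for extensions defined only on compact manifolds, which we do not address.
\end{remark}

\begin{example}[Algebraic K-theory]
Let $E$ be the algebraic K-theory spectrum of the ring of integers $\mathcal O$ in a number field.
By Borel's theorem \cite{Bo}, its rational homotopy lies in degree $0$ and in odd degrees, and is
nonzero in degree $5$. So $E$ is not rationally even. By Corollary \ref{Cor unique}, any two of its
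differential extensions with integration are nevertheless isomorphic. The isomorphism is unique
exactly when $K_1(\mathcal O)=\mathcal O^\times$ is finite, that is, for $\Q$ and for imaginary
quadratic fields.
\end{example}

\subsection{The differential Steenrod algebra}
\label{Sec Steenrod}

Grady and Sati observe that their refined Steenrod squares include no identity element, and give
this as a reason not to expect a differential Steenrod algebra. One can instead take the algebra
$\widehat{\mathcal S}^*$ of all stable operations $\hH^n\to\hH^{n+*}$ under composition. Let
$\mathcal S^*=H\Z^*(H\Z)$ be the algebra of stable integral operations.

\begin{proposition}\label{Prop Steenrod}
Passing to the underlying operation is a surjection of graded rings
$\widehat{\mathcal S}^*\to\mathcal S^*$, which is an isomorphism in every degree other than $1$. Its
kernel is $\widehat{\mathcal S}^1\cong\R/\Z$, and consists of the operations
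$\hx\mapsto a(\lambda R\hx)$.
\end{proposition}
\begin{proof}
Let $\hth\in\widehat{\mathcal S}^k$, with components $\hth_n$. The integral cohomology of $K(\Z,n)$
is detected on finite skeleta, so the underlying classes of the $\hth_n$ are compatible with
suspension. They define an element $\theta\in\mathcal S^k$.

Let $n>\max(1,|k|)$. By Corollary \ref{Cor ordinary}, $\hth_n$ is multiplication by an integer if
$k=0$, and has the form $j\phi I$ otherwise. In the second case $R\hth_n=0$ and
$\hth_n(a(\alpha))=\hth_n(0)=0$, while $\theta_\R=0$. So in both cases the three identities defining
a refinement of $\theta$ hold for large $n$. They hold for all $n$ because $\int$ is surjective on
forms and on integral cohomology, hence on $\hH$ by \eqref{axiom}.

Now apply Theorem \ref{Thm stable}, with $V$ concentrated in degree $0$ and $W$ in degree $-k$.
Every $\theta$ has a refinement, which is unique unless $k=1$. For $k=1$ we have $\mathcal S^1=0$,
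and the group in \eqref{torsor} is
$$
\varprojlim_n H^n(K(\Z,n);\R)/H^n(K(\Z,n);\Z)\cong\R/\Z\;.
$$
The class of $\lambda\in\R$ corresponds to $\hx\mapsto a(\lambda R\hx)$.
\end{proof}

In particular, every relation of degree at least $2$ among stable integral operations holds for
their stable refinements. The operation $\widehat{Sq}{}^1=j\Gamma_2\rho_2I$ of \cite{GS} is the
element $\lambda=\frac12$ of $\widehat{\mathcal S}^1$.

\subsection{Applications}
\label{Sec app}

We return to unstable operations and evaluate Theorem \ref{Thm main} in three cases involving
K-theory.

\begin{example}[Even K-theory]
The space $(\Z\times BU)^r$ has no real cohomology in odd degrees. So
$$
I:\Op\big((\hK^0)^r,\hK^0\big)\longrightarrow K^0\big((\Z\times BU)^r\big)
$$
is a bijection for every $r$, and these bijections preserve composition. In particular
$$
\Op(\hK^0,\hK^0)\cong\prod_{\Z}\Z[[\gamma^1,\gamma^2,\dots]]\;,
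$$
with one power series in the $\gamma$-operations for each virtual rank. Every identity between
operations on $K^0$ therefore holds for their refinements. Applied to the sum, the product and the
exterior powers, this gives a natural $\lambda$-ring structure on $\hK^0$ of all manifolds. For
closed manifolds such a structure is due to Liu and Ma \cite{LM}, and the Adams operations are due
to Bunke \cite{Bu1}. What the theorem adds is that these refinements are unique with no condition
on curvature, and that $\hK^0$ has no operations beyond the refinements of topological ones. In the
same way, $\Op(\widehat{KO}{}^0,\widehat{KO}{}^m)\cong KO^m(\Z\times BO)$ for $m\not\equiv1\pmod4$.
\end{example}

\begin{example}[Odd K-theory]
For $\hK^1$ we have $X=U$ and $G\cong S^1$, so that
$\cA=\Omega^*(S^1)\otimes\Lambda(\xi_3,\xi_5,\dots)$. Thus $\cA^2=0$ and $\cA^3=C^\infty(S^1)\xi_3$,
while $H^3(U;\Z)\cong H^4(U;\Z)\cong\Z$. Part (2) of the theorem gives
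$$
\Op(\hK^1,\hH^4)\cong\Z\oplus C^\infty(S^1)/\Z\;.
$$
The second summand consists of the operations $\hx\mapsto a\big(f(g_{\hx})\,R_3\hx\big)$ with
$f\in C^\infty(S^1)$. So each class in $H^4(U;\Z)$ has an infinite-dimensional family of
refinements.
\end{example}

\begin{example}[From gerbes to K-theory]
Anderson and Hodgkin \cite{AH} showed that the map $K(\Z,3)\to K(\Q,3)$ is a K-theory equivalence.
Hence $K_0(K(\Z,3))=\Z$ and $K_{-1}(K(\Z,3))=\Q$. Part (3) of the theorem gives
$$
\Op(\hH^3,\hK^0)\cong\Z\oplus\Hom(\Q,\R/\Z)\;.
$$
The first summand consists of the constant operations, and the second is a solenoid. The evident
operations $\hx\mapsto a(\lambda R\hx)$, $\lambda\in\R$, form the subgroup $\Hom(\Q,\R)$, and the
quotient of the solenoid by this subgroup is $\Ext(\Q,\Z)\neq0$.

Every operation in the solenoid has topologically trivial values on every manifold. Indeed, a map
$M\to K(\Z,3)$ factors up to homotopy through a finite skeleton $C$, and the divisible group
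$\Hom(\Q,\R/\Z)$ maps trivially to the finitely generated group $K^0(C)$. So there are operations
$\hth$ such that each value $\hth(\hx)$ has the form $a(\alpha)$, although $\alpha$ cannot be chosen
naturally in $\hx$. Their underlying classes $I(\hth)$ are the nonzero phantom classes in
$K^0(K(\Z,3))$. These classes pull back to zero on every manifold, and yet their differential
refinements are distinguished on closed manifolds.
\end{example}

\end{document}
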